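\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\title[Frobenius splitting for weak Fano varieties]
{Failure of Frobenius splitting for weak Fano varieties in doubly exponential characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{thm}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
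\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{abstract}
For every $n\geq 3$ and every prime $p\leq 2^{2^{n-3}}$, we construct a smooth weak Fano $n$-fold of characteristic $p$ which is not $F$-split. Quasi-$F$-splitting also fails for doubly exponentially large $p$. Moreover, there are examples in doubly exponential characteristic for which neither property can be recovered by deformation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A complex variety of Fano type becomes globally $F$-regular, and in particular $F$-split, modulo every sufficiently large prime \cite{SS10}. A basic problem is to determine how large the prime must be in terms of the dimension.

For smooth del Pezzo surfaces the answer is $p>5$ \cite[Example 5.5]{Har98}. Kawakami and Tanaka showed that the answer does not change if $-K_X$ is only nef and big \cite{KTweak}. For smooth Fano threefolds, Tanaka recently obtained the optimal bounds $p>11$ for $F$-splitting and $p>5$ for quasi-$F$-splitting \cite{Tan26}, building on \cite{KTLift2}. Smooth Fano hypersurfaces of dimension $n\geq 2$ are $F$-split for $p>n^2$ \cite{BS15}. All of this suggests a bound of slow growth.

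We show that, for weak Fano varieties, the primes $5$ and $11$ are instead the first two terms of a doubly exponential sequence of bad primes. Here a {\em weak Fano variety} is a {\em smooth} projective variety whose anticanonical divisor is nef and big. Define
\[
t_0:=1,\qquad t_{r+1}:=t_r(t_r+1).
\]
Thus $(t_r)_{r\geq0}=(1,2,6,42,1806,\ldots)$, the numbers $t_r+1$ form Sylvester's sequence, and $t_r\geq 2^{2^{r-1}}$ for $r\geq1$.

\begin{thm}[Theorem \ref{t Fsplit}, Theorem \ref{t QFS}]\label{intro main}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $n\geq 3$. Then the following hold:
\begin{enumerate}
\item If $p\leq t_{n-2}$, then there exists a rational weak Fano $n$-fold $X$ over $k$ such that $|-K_X|$ is base point free and $X$ is not $F$-split.
\item If $p\equiv 5 \pmod 6$ and $p\leq 6t_{n-2}$, then there exists a weak Fano $n$-fold over $k$ which is not $F$-split.
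\item If $n\geq4$, $p\equiv 5 \pmod 6$, and $p\leq 6t_{n-3}$, then there exists a weak Fano $n$-fold over $k$ which is not quasi-$F$-split.
\end{enumerate}
\end{thm}

\begin{rem}
The largest primes satisfying the numerical conditions on $p$ in (2) and (3) are as follows:
\[
\begin{array}{c|ccccc}
n & 2 & 3 & 4 & 5 & 6\\
\hline
\text{not $F$-split} & 5 & 11 & 29 & 251 & 10799\\
\text{not quasi-$F$-split} & & 5 & 11 & 29 & 251
\end{array}
\]
The entries with $n\leq 3$ are exactly the optimal bounds of \cite{Har98} and \cite{Tan26}. The two entries equal to $5$ are realised by the known examples \cite[Example 5.5]{Har98} and \cite[Example 8.7]{KTLift2}, whose equations are the input to our construction.
\end{rem}

These two examples are of Fermat type, and general hypersurfaces of the same degrees are $F$-split. One might therefore hope that a small bound suffices for the general member of each deformation family. This also fails for weak Fano varieties.

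\begin{thm}[Theorem \ref{t deform}]\label{intro deform}
Let $k$ be an algebraically closed field of characteristic $p>0$. Assume that $r\geq2$, $p\leq t_r$, and $p\not\equiv1\pmod 3$. Then there exists a weak Fano variety $X$ over $k$ of dimension $r+20$ such that the following hold for every smooth projective scheme $\cX$ over $k[[\tau]]$:
\begin{enumerate}
\item If the closed fibre of $\cX$ is $X$, then its geometric generic fibre is not $F$-split.
\item If the closed fibre of $\cX$ is $X\times X$, then its geometric generic fibre is not quasi-$F$-split.
\end{enumerate}
\end{thm}

\begin{rem}
All our examples lift to $W(k)$. Passing to anticanonical models gives doubly exponential lower bounds for canonical Fano varieties as well (Corollary \ref{c canonical}).

Our results are lower bounds only. We prove no upper bound, and we do not know whether the above table is optimal for weak Fano varieties when $n\geq3$. The construction also gives no new information on smooth varieties with $-K_X$ ample.
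\end{rem}

The local mechanism is not new: a klt singularity can fail to be $F$-pure when it is very close to the cone over a non-ordinary Calabi--Yau variety. A mechanism of this kind underlies the klt del Pezzo surfaces of Cascini--Tanaka--Witaszek \cite{CTW17} and the non-quasi-$F$-split canonical affine fourfolds of Takamatsu--Yoshikawa \cite{TY26}. In those examples the singularities become more complicated as $p$ grows. Our point is that doubly exponentially deep singularities of this kind occur on anticanonical models of smooth weak Fano varieties, and that the obstruction to splitting can be made to persist under deformation. The use of Sylvester's sequence for extremal examples follows Esser--Totaro--Wang \cite{ETW21}, and the toric crepant resolutions that we need are due to Singh \cite{Sin25}.

\subsection{Overview of the proofs}

Take a toric weak Fano variety $Z$ and a torus invariant divisor $D\in|-K_Z|$. Take a Fano variety $V$ and a smooth divisor $\Gamma\subset V$ such that $-K_V-\Gamma$ is nef. For each component $D_i$ of $D$, we blow up $Z\times V$ repeatedly along $D_i\times\Gamma$, always inside the strict transform of $Z\times\Gamma$. The number of repetitions is the coefficient of $D_i$ in $D$. The resulting variety $X$ is again weak Fano (Lemma \ref{l weak Fano}).

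Let $t$ be the largest coefficient of $D$, and let $p-1-b$ be the largest order to which a Frobenius splitting of $V$ vanishes along $\Gamma$. Comparing the two factors by a monomial valuation, we prove that
\[
X \text{ is $F$-split}\quad\Longleftrightarrow\quad tb\leq p-1
\]
(Theorem \ref{t criterion}). We can achieve $t=t_r$ with $\dim Z=r$. A supersingular plane cubic has $b\geq1$, and a suitable anticanonical curve on a del Pezzo surface of degree one has $b\geq6$. This gives (1) and (2) of Theorem \ref{intro main}. For (3), we take $V$ to be a sextic double solid and contract an open subset of $X$ to an explicit hypersurface.

For Theorem \ref{intro deform}, we must prevent $\Gamma$ from deforming to a divisor with $b=0$. We choose a toric Fano variety $V$ on which the complete linear system $|\Gamma|$ is spanned by three monomials $u_iy_i^3$. One additional blowup then makes the centres lying over the component of multiplicity $t$ rigid.

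\section{Preliminaries}

\subsection{Notation}

\begin{enumerate}
\item The ground field $k$ is algebraically closed of characteristic $p>0$. Varieties are integral.
\item For a nonzero section $\varphi$ of a line bundle on a smooth variety and a prime divisor $P$, we write $\ord_P\varphi$ for the order of vanishing of $\varphi$ along $P$.
\item A {\em deformation} of a smooth projective variety $X$ is a smooth projective $k[[\tau]]$-scheme together with an identification of its closed fibre with $X$.
\item For toric varieties we follow \cite{CLS11}. The results that we use from there hold in every characteristic.
\end{enumerate}

\subsection{Frobenius splitting}

Let $X$ be a smooth projective variety of dimension $n$. By duality, $\Hom(F_*\MO_X,\MO_X)$ is identified with $H^0(X,\omega_X^{1-p})$. Evaluating at $1$ and taking the $p$-th power, we obtain a $k$-linear map
\[
c_X\colon H^0(X,\omega_X^{1-p})\to k.
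\]
The variety $X$ is $F$-split if and only if $c_X\neq0$.

Let $x_1,\ldots,x_n$ be local coordinates at any closed point of $X$, and write $\varphi=g\cdot(dx_1\wedge\cdots\wedge dx_n)^{1-p}$ with $g\in k[[x_1,\ldots,x_n]]$. By \cite[Section 1.3]{BK05},
\begin{equation}\label{e coefficient}
c_X(\varphi)=\text{the coefficient of $(x_1\cdots x_n)^{p-1}$ in $g$}.
\tag{$\ast$}
\end{equation}

\begin{lem}\label{l trace}
Let $X$ and $X'$ be smooth projective varieties. Then the following hold:
\begin{enumerate}
\item If $c_X(\varphi)\neq0$, then $\ord_P\varphi\leq p-1$ for every prime divisor $P$ on $X$.
\item $c_{X\times X'}(\varphi\otimes\varphi')=c_X(\varphi)\,c_{X'}(\varphi')$.
\item If $X'\to X$ is a birational morphism, then $c_{X'}$ is the restriction of $c_X$ to the subspace $H^0(X',\omega_{X'}^{1-p})\subset H^0(X,\omega_X^{1-p})$. In particular, if $X'$ is $F$-split, then so is $X$.
\item If $X$ is toric with Cox coordinates $z_1,\ldots,z_N$, then $c_X(\varphi)$ is, up to a fixed nonzero scalar, the coefficient of $(z_1\cdots z_N)^{p-1}$ in $\varphi$.
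\end{enumerate}
\end{lem}

\begin{proof}
Apply \eqref{e coefficient} at a smooth point of $P$ for (1), at any point for (2), at a general point for (3), and at a torus fixed point for (4).
\end{proof}

\begin{dfn}
For a smooth projective variety $V$ and a prime divisor $\Gamma$ on $V$, we set
\[
b(V,\Gamma):=\inf\{\,p-1-\ord_\Gamma\varphi \mid \varphi\in H^0(V,\omega_V^{1-p}),\ c_V(\varphi)\neq0\,\}.
\]
This is a non-negative integer if $V$ is $F$-split, and it is $\infty$ otherwise.
\end{dfn}

\subsection{Quasi-$F$-splitting}

A scheme $X$ of characteristic $p$ is {\em quasi-$F$-split} if, for some $m>0$, there is a $W_m\MO_X$-linear map $\phi\colon F_*W_m\MO_X\to\MO_X$ such that $\phi\circ F$ is the restriction map $W_m\MO_X\to\MO_X$. This property passes to open subschemes and to local rings. It also passes from $X$ to $X'$ if there is a morphism $g\colon X\to X'$ with $g_*\MO_X=\MO_{X'}$, as we can push $\phi$ forward.

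\begin{prop}\label{p Fedder}
Let $\m:=(x_1,\ldots,x_N)\subset k[x_1,\ldots,x_N]$ and let $0\neq f\in\m$. If $f^{p-2}\in(x_1^p,\ldots,x_N^p)$, then the local ring $(k[x_1,\ldots,x_N]/(f))_\m$ is not quasi-$F$-split.
\end{prop}

\begin{proof}
This is a consequence of the Fedder type criterion of Kawakami--Takamatsu--Yoshikawa. See \cite[Section 4]{KTY1} or \cite[Corollary 3.1.1]{GJ25}.
\end{proof}

The next statement is due to Kawakami--Takamatsu--Yoshikawa for complete intersections \cite{KTY2} and was generalised by Yobuko. We include a proof of the case that we need.

\begin{lem}\label{l product}
Let $X_1$ and $X_2$ be smooth projective varieties, neither of which is $F$-split. Then $X:=X_1\times X_2$ is not quasi-$F$-split.
\end{lem}

\begin{proof}
Suppose that $\phi\colon F_*W_m\MO_X\to\MO_X$ is as above. For a line bundle $L$, let $W_mL$ be its Teichm\"uller lift and let $I(L)$ be the kernel of the restriction map $W_mL\to L$. Twisting $\phi$ by $W_m\omega_X$, we get an additive map $\phi\colon W_m(\omega_X^p)\to\omega_X$. It kills $pW_m(\omega_X^p)$, and its composite with $F\colon W_m\omega_X\to W_m(\omega_X^p)$ is the restriction map.

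Set $n_i:=\dim X_i$. Choose a generator $\eta_i$ of $H^{n_i}(X_i,\omega_{X_i})$ and lift it to $\wt\eta_i\in H^{n_i}(X_i,W_m\omega_{X_i})$. Since $X_i$ is not $F$-split, Serre duality gives $F(\eta_i)=0$. Hence $F(\wt\eta_i)$ comes from $H^{n_i}(X_i,I(\omega_{X_i}^p))$.

The Verschiebung satisfies $\mathsf V(a)\mathsf V(a')=p\mathsf V(aa')$. Therefore the external product $F(\wt\eta_1\times\wt\eta_2)=F(\wt\eta_1)\times F(\wt\eta_2)$ comes from $H^{n_1+n_2}(X,pW_m(\omega_X^p))$. Applying $\phi$, we obtain $\eta_1\times\eta_2=0$, which contradicts the K\"unneth formula.
\end{proof}

\subsection{Deformations}

\begin{prop}\label{p deformation}
Let $X$ and $X'$ be smooth projective varieties whose structure sheaves have no higher cohomology. Then the following hold:
\begin{enumerate}
\item Every deformation of $X\times X'$ is the fibre product of a deformation of $X$ and a deformation of $X'$.
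\item Let $C\subset X$ be a smooth subvariety of codimension at least two. Every deformation of the blowup of $X$ along $C$ is the blowup of a deformation $\cX$ of $X$ along a deformation $\cC\subset\cX$ of $C$.
\item Every deformation of a smooth toric Fano variety is trivial.
\end{enumerate}
\end{prop}

\begin{proof}
All the varieties involved have $H^2(\MO)=0$. By Grothendieck's existence theorem, it therefore suffices to treat formal deformations.

A proper morphism $f$ with $Rf_*\MO=\MO$ extends to any formal deformation of its source, for a suitable deformation of its target \cite[Theorem 3.1]{CvS09}. Applied to the two projections, this gives a morphism to a product of deformations. It is an isomorphism by flatness, and hence (1) holds. For (2), see \cite[Section 2]{LS14} or \cite[Section 2]{AZ17}. Finally, Bott vanishing \cite{BTLM97} gives $H^1(X,T_X)=H^1(X,\Omega_X^{\dim X-1}\otimes\omega_X^{-1})=0$ for a smooth toric Fano variety $X$, which implies (3).
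\end{proof}

\section{Iterated blowups of products}

\begin{nota}\label{n blowup}
Let $Z$ and $V$ be smooth projective varieties, and let $\Gamma\subset V$ be a smooth prime divisor. Let
\[
D=D^{(1)}+\cdots+D^{(N)},\qquad N\geq1,
\]
be an ordered sum of smooth prime divisors on $Z$, where repetitions are allowed.
\begin{enumerate}
\item Set $X_0:=Y:=Z\times V$ and $S_0:=Z\times\Gamma$.
\item Suppose that $S_{j-1}\subset X_{j-1}$ is given together with an isomorphism $S_{j-1}\simeq Z\times\Gamma$. Let $X_j\to X_{j-1}$ be the blowup along
\[
C_j:=D^{(j)}\times\Gamma\subset S_{j-1}.
\]
Let $E_j$ be its exceptional divisor and let $S_j$ be the strict transform of $S_{j-1}$. As $C_j$ is a Cartier divisor on $S_{j-1}$, we have $S_j\simeq S_{j-1}$ and $E_j|_{S_j}=C_j$.
\item Set $X:=X(Z,D;V,\Gamma):=X_N$ and $S:=S_N$. Let $\pi\colon X\to Y$ be the induced morphism, and let $E$ be the sum of the pullbacks of $E_1,\ldots,E_N$ to $X$.
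\item Let $\sigma$ and $\gamma$ denote local equations of $D\times V$ and $Z\times\Gamma$ on $Y$.
\end{enumerate}
Every centre is smooth of codimension two. Hence $X$ is a smooth projective variety, and
\[
K_X=\pi^*K_Y+E,\qquad \pi^*(Z\times\Gamma)=S+E.
\]
Divisors on $Z$ and $V$ are also regarded as divisors on $Y$ by pullback.
\end{nota}

\begin{lem}\label{l weak Fano}
In the setting of Notation \ref{n blowup}, the following hold:
\begin{enumerate}
\item $(\sigma,\gamma)\MO_X=\MO_X(-E)$.
\item Assume that $Z$ and $V$ are weak Fano and that $-K_Z-D$ and $-K_V-\Gamma$ are nef. Then $X$ is weak Fano.
\item If $-K_Z$, $-K_Z-D$, $-K_V$, and $-K_V-\Gamma$ are base point free, then so is $-K_X$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G_j$ be the pullback of $D^{(j)}\times V$ to $X_j$, minus $E_j$. It is effective, because the pullback of $D^{(j)}\times V$ to $X_{j-1}$ contains $C_j$. It does not contain $S_j$, and $G_j|_{S_j}=C_j-C_j=0$. Hence $G_j\cap S_j=\emptyset$. Summing the pullbacks of the $G_j$ to $X$, we obtain
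\[
\pi^*(D\times V)=G+E,\qquad G\geq0,\qquad G\cap S=\emptyset.
\]
Together with $\pi^*(Z\times\Gamma)=S+E$, this proves (1).

For (2) and (3), we use the two expressions
\[
-K_X\sim S+\pi^*\bigl(-K_Z+(-K_V-\Gamma)\bigr)\sim G+\pi^*\bigl((-K_Z-D)-K_V\bigr).
\]
Since $S$ and $G$ are disjoint, (3) follows. For the same reason no curve lies in both $S$ and $G$, so $-K_X$ is nef under the assumptions of (2). Adding the two expressions, we see that $-2K_X$ is linearly equivalent to the sum of the big divisor $\pi^*(-K_Y)$, a nef divisor, and an effective divisor. Hence $-K_X$ is big.
\end{proof}

\begin{thm}\label{t criterion}
In the setting of Notation \ref{n blowup}, let $t$ be the largest coefficient of a prime divisor in $D$, and set $b:=b(V,\Gamma)$. Then the following hold:
\begin{enumerate}
\item If $X$ is $F$-split, then $tb\leq p-1$.
\item The converse holds if $Z$ is toric and $D$ is torus invariant.
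\end{enumerate}
\end{thm}

\begin{proof}
We first prove (1). Let $D_0$ be a prime divisor with coefficient $t$ in $D$, and let $s$ be a local equation of $D_0$ at its generic point. Then $s,\gamma$ is a regular system of parameters of $Y$ at the generic point of $D_0\times\Gamma$. Let $v$ be the monomial valuation given by
\[
v(s)=1,\qquad v(\gamma)=t.
\]
Its associated graded ring is the polynomial ring $k(D_0\times\Gamma)[s,\gamma]$. We apply $v$ to sections of $\omega_Y^{1-p}$ by trivialising $\omega_Z$ and $\omega_V$ at the generic points of $D_0$ and $\Gamma$.

By Lemma \ref{l trace}(3), there exists
\[
\varphi\in H^0(X,\omega_X^{1-p})\subset H^0(Y,\omega_Y^{1-p})
\]
with $c_Y(\varphi)\neq0$. The pullback of $\varphi$ to $X$, as a section of $\pi^*\omega_Y^{1-p}$, vanishes along $(p-1)E$. Since $v(\sigma)=v(\gamma)=t$, Lemma \ref{l weak Fano}(1) implies
\begin{equation}\label{e lower}
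v(\varphi)\geq t(p-1).
\end{equation}

Choose a basis $\{\psi_a\}$ of $H^0(Z,\omega_Z^{1-p})$ compatible with the filtration by the order of vanishing along $D_0$. By the K\"unneth formula,
\[
\varphi=\sum_a\psi_a\otimes\varphi_a,\qquad \varphi_a\in H^0(V,\omega_V^{1-p}),
\]
where we discard the terms with $\varphi_a=0$. Set $e_a:=\ord_{D_0}\psi_a$ and $d_a:=\ord_\Gamma\varphi_a$. The initial form of $\psi_a\otimes\varphi_a$ is
\[
\overline\psi_a\,\overline\varphi_a\,s^{e_a}\gamma^{d_a},
\qquad
\overline\psi_a\in k(D_0)^\times,\quad \overline\varphi_a\in k(\Gamma)^\times.
\]
By the choice of the basis, the elements $\overline\psi_a$ with a fixed value of $e_a$ are linearly independent over $k$. As $k(D_0)\otimes_kk(\Gamma)\to k(D_0\times\Gamma)$ is injective, these initial forms cannot cancel. Therefore
\begin{equation}\label{e min}
v(\varphi)=\min_a\,(e_a+td_a).
\end{equation}

By Lemma \ref{l trace}(2), we have $0\neq c_Y(\varphi)=\sum_ac_Z(\psi_a)c_V(\varphi_a)$. Fix $a$ such that $c_Z(\psi_a)\neq0$ and $c_V(\varphi_a)\neq0$. Then $e_a\leq p-1$ by Lemma \ref{l trace}(1). Moreover, $b$ is finite and $d_a\leq p-1-b$ by the definition of $b$. It follows from \eqref{e lower} and \eqref{e min} that
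\[
t(p-1)\leq e_a+td_a\leq(p-1)+t(p-1-b),
\]
that is, $tb\leq p-1$.

We now prove (2). Let $\theta\in H^0(Z,\omega_Z^{-1})$ define the reduced toric boundary, so that $c_Z(\theta^{p-1})\neq0$. Take $\varphi_V\in H^0(V,\omega_V^{1-p})$ with $c_V(\varphi_V)\neq0$ and $\ord_\Gamma\varphi_V=p-1-b$. Since $tb\leq p-1$, the section $\theta^{p-1}$ vanishes along $bD$. Thus $\theta^{p-1}\otimes\varphi_V$ is locally divisible by $\sigma^b\gamma^{p-1-b}$, and it belongs to $H^0(X,\omega_X^{1-p})$ by Lemma \ref{l weak Fano}(1). By Lemma \ref{l trace}(2)(3), $X$ is $F$-split.
\end{proof}

\section{Toric varieties with a deep anticanonical divisor}

The varieties in the next proposition are crepant resolutions of weighted projective spaces, whose existence is due to Singh \cite{Sin25}. We recall the construction in order to identify the divisor $D$ and to establish (2).

\begin{prop}\label{p Sylvester}
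For every $r\geq1$, there exist a toric weak Fano variety $Z_r$ of dimension $r$, a torus invariant divisor $D\in|-K_{Z_r}|$, and a prime component $D_0$ of $D$ such that the following hold:
\begin{enumerate}
\item The coefficient of $D_0$ in $D$ is $t_r$, and it is the largest coefficient of $D$.
\item If $r\geq2$, then $H^0(D_0,\MO_{D_0}(D_0))=0$ and $H^1(Z_r,\MO_{Z_r}(D_0))=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $s_i:=t_i+1$. By induction, $t_r=s_0\cdots s_{r-1}$ and $\sum_{i<r}1/s_i=1-1/t_r$. Let $e_0,\ldots,e_{r-1}$ be the standard basis of $\Z^r$. We define
\[
\lambda_r(x):=t_r\Bigl(1-\sum_{i<r}\frac{x_i}{s_i}\Bigr),
\qquad
Q_r:=\conv(0,s_0e_0,\ldots,s_{r-1}e_{r-1})\subset\R^r.
\]
The facets of the simplex $Q_r$ are cut out by the integral affine functions $x_0,\ldots,x_{r-1},\lambda_r$. Each of them takes the value $1$ at $o:=(1,\ldots,1)$.

We claim that $Q_r$ has a regular unimodular triangulation. This is clear for $Q_1=[0,2]$. Assume that $Q_r$ has one. For any integral affine function $\lambda\geq0$ on $Q_r$, the chimney polytope $\{(x,h)\mid x\in Q_r,\ 0\leq h\leq\lambda(x)\}$ then has one too \cite[Theorem 2.8]{HPPS21}. For $\lambda=\lambda_r$, this polytope is
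\[
C=\conv\bigl(Q_r\times\{0\},(0,t_r)\bigr).
\]
The simplex $Q_{r+1}$ is the union of $C$ and the pyramid with apex $(0,t_r+1)$ over the facet $\{h=\lambda_r(x)\}$ of $C$. The apex has lattice distance one from that facet. Coning over the facet therefore gives a unimodular triangulation of $Q_{r+1}$. It is regular, as we may give the apex a sufficiently large height. The claim follows.

Take $o$ as the origin, and let $Z_r$ be the toric variety whose fan consists of the cones over the simplices in $\partial Q_r$. It is smooth, because every facet of $Q_r$ has lattice distance one from $o$. Let $\psi$ be a convex piecewise linear function inducing the triangulation. For $M\gg0$, the homogeneous extension of $\psi|_{\partial Q_r}+M$ is strictly convex on the fan, so $Z_r$ is projective. The ray generators are the vectors $q-o$ for the lattice points $q\in\partial Q_r$. As $Q_r$ is convex, $-K_{Z_r}$ is nef and big, and its polytope is the polar dual of $Q_r-o$.

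Let $D_q$ be the prime divisor corresponding to $q$, and set
\[
D:=\sum_q\lambda_r(q)D_q.
\]
Since $\lambda_r(q)-1$ is an integral linear function of $q-o$, we have $D\in|-K_{Z_r}|$. The maximum of $\lambda_r$ on $Q_r$ is $\lambda_r(0)=t_r$. Hence (1) holds for the divisor $D_0$ corresponding to the vertex $0$.

Assume $r\geq2$. The vertices of $Q_r$ give the ray generators $-o$ and $v_i:=s_ie_i-o$, which satisfy
\[
\sum_{i<r}\frac{t_r}{s_i}\,v_i=o.
\]
A character $m$ occurring in $H^0(Z_r,\MO_{Z_r}(D_0))$ satisfies $\la m,v_i\ra\geq0$ for all $i$ and $\la m,o\ra\leq1$. Since $t_r/s_i\geq2$, we get $m=0$. Thus $h^0(Z_r,\MO_{Z_r}(D_0))=1$.

Now consider the exact sequence
\[
0\to\MO_{Z_r}\to\MO_{Z_r}(D_0)\to\MO_{D_0}(D_0)\to0.
\]
As $H^1(Z_r,\MO_{Z_r})=0$, we obtain $H^0(D_0,\MO_{D_0}(D_0))=0$. By adjunction, $\MO_{D_0}(D_0)\simeq\omega_{D_0}\otimes\MO_{D_0}(-K_{Z_r})$. The polytope of $-K_{Z_r}|_{D_0}$ is the facet dual to the vertex $0$, so this divisor is nef and big. The Batyrev--Borisov vanishing theorem \cite[Theorem 9.2.7]{CLS11} and Serre duality on the smooth toric variety $D_0$ give $H^1(D_0,\MO_{D_0}(D_0))=0$. This proves (2).
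\end{proof}

Note that $|-K_{Z_r}|$ is base point free, as is every nef divisor on a smooth projective toric variety.

\section{Failure of $F$-splitting and quasi-$F$-splitting}

\begin{lem}\label{l b}
The following hold:
\begin{enumerate}
\item If $\Gamma\subset\P^2$ is a smooth supersingular cubic, then $b(\P^2,\Gamma)\geq1$.
\item Assume $p\equiv5\pmod6$. Set
\[
V:=\{y^2+x^3+z^6+w^6=0\}\subset\P(1,1,2,3),\qquad \Gamma:=V\cap\{w=0\},
\]
where $z,w,x,y$ have weights $1,1,2,3$. Then $b(V,\Gamma)=6$ if $p>5$, and $b(V,\Gamma)=\infty$ if $p=5$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), a section of $\omega_{\P^2}^{1-p}$ vanishing to order $p-1$ along $\Gamma=\{g=0\}$ is a scalar multiple of $g^{p-1}$. By Lemma \ref{l trace}(4), $c_{\P^2}(g^{p-1})$ is the Hasse invariant of $\Gamma$ up to a nonzero scalar, and hence it is zero.

In (2), $V$ is a smooth del Pezzo surface of degree one and $\Gamma\in|-K_V|$ is smooth. We work on the chart $z=1$, at a point where $x=w=0$. There $x,w$ are local coordinates. A section of $\omega_V^{1-p}\simeq\MO_V(p-1)$ can be written as
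\[
\varphi=(h_0+yh_1)\Bigl(\frac{dx\wedge dw}{y}\Bigr)^{1-p}
=(h_0y^{p-1}+h_1y^p)(dx\wedge dw)^{1-p},
\]
where $h_0,h_1\in k[x,w]$ have weighted degrees at most $p-1$ and $p-4$. Its order along $\Gamma$ is the largest $j$ such that $w^j$ divides both $h_0$ and $h_1$.

The function $y^p$ is a power series in $x^p$ and $w^p$, and $\deg_xh_1<p-1$. Hence $h_1y^p$ does not contribute to $c_V(\varphi)$. Up to sign, $c_V(\varphi)$ is therefore the coefficient of $(xw)^{p-1}$ in
\[
h_0\cdot(1+x^3+w^6)^{(p-1)/2}.
\]
If it is nonzero, then $h_0$ contains a monomial $x^iw^j$ with
\[
2i+j\leq p-1,\qquad i\equiv p-1\equiv1\pmod3,\qquad j\equiv p-1\pmod6.
\]
The first two conditions give $j<p-1$, and then the third gives $j\leq p-7$. Thus $b(V,\Gamma)\geq6$, and $c_V=0$ if $p=5$.

For $p>5$, take $h_0=xw^{p-7}$ and $h_1=0$. The relevant coefficient is that of $x^{p-2}w^6$ in $(1+x^3+w^6)^{(p-1)/2}$. It is the multinomial coefficient with parts $(p-5)/6$, $(p-2)/3$, and $1$, which is prime to $p$. Hence $b(V,\Gamma)=6$.
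\end{proof}

\begin{thm}\label{t Fsplit}
Let $r\geq1$ and take $(Z_r,D)$ as in Proposition \ref{p Sylvester}. For each pair $(V,\Gamma)$ in Lemma \ref{l b}, the variety $X:=X(Z_r,D;V,\Gamma)$ is a rational weak Fano variety of dimension $r+2$. Moreover, the following hold:
\begin{enumerate}
\item In the case of Lemma \ref{l b}(1), $|-K_X|$ is base point free, and $X$ is not $F$-split if $p\leq t_r$.
\item In the case of Lemma \ref{l b}(2), $X$ is $F$-split if and only if $p>6t_r$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $K_{Z_r}+D\sim0$ and $K_V+\Gamma\sim0$. Hence Lemma \ref{l weak Fano} gives the assertions on $-K_X$. The assertions on $F$-splitting follow from Theorem \ref{t criterion} and Lemma \ref{l b}.
\end{proof}

Supersingular elliptic curves exist in every characteristic, so (1) and (2) of Theorem \ref{intro main} follow.

\begin{cor}\label{c canonical}
If $n\geq3$ and $p\leq t_{n-2}$, then there exists a normal projective $n$-fold $\overline X$ with canonical singularities such that $-K_{\overline X}$ is an ample Cartier divisor and $\overline X$ is not $F$-split.
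\end{cor}

\begin{proof}
Take $X$ as in Theorem \ref{t Fsplit}(1) with $r=n-2$, and let $f\colon X\to\overline X$ be the birational contraction defined by $|-K_X|$. Then $-K_{\overline X}$ is ample and Cartier, and $K_X=f^*K_{\overline X}$. In particular, $\overline X$ is canonical. A splitting of $\overline X$ is given by a section of $\omega_{\overline X}^{1-p}$, whose pullback would be a splitting of $X$.
\end{proof}

\begin{thm}\label{t QFS}
Assume that $r\geq1$, $p\equiv5\pmod6$, and $p\leq6t_r$. Take $(Z_r,D)$ as in Proposition \ref{p Sylvester}, and set
\[
V:=\{y^2+x_1^6+x_2^6+x_3^6+w^6=0\}\subset\P(1,1,1,1,3),\qquad \Gamma:=V\cap\{w=0\}.
\]
Then $X:=X(Z_r,D;V,\Gamma)$ is a weak Fano variety of dimension $r+3$ which is not quasi-$F$-split.
\end{thm}

\begin{proof}
Here $V$ is a smooth Fano threefold and $\Gamma\in|-K_V|$ is smooth, so $X$ is weak Fano by Lemma \ref{l weak Fano}.

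Set $t:=t_r$. Let $U\simeq\mathbb A^1\times\mathbb G_m^{r-1}$ be the affine toric open subset of $Z_r$ corresponding to the ray of $D_0$, and let $s$ be the coordinate of $\mathbb A^1$. Then $D|_U$ is defined by $s^t$. Set $X_U:=\pi^{-1}(U\times V)$ and
\[
T:=\{y^2+x_1^6+x_2^6+x_3^6+s^{6t}w^6=0\}\subset U\times\P(1,1,1,1,3).
\]
The hypersurface $T$ lies in the smooth locus of the ambient space. Its singular locus is $\{s=x_1=x_2=x_3=y=0\}$, which has codimension four in $T$. Hence $T$ is normal.

Consider the birational map over $U$
\[
U\times V\dashrightarrow T,\qquad
[x_1:x_2:x_3:w:y]\mapsto[s^tx_1:s^tx_2:s^tx_3:w:s^{3t}y].
\]
The sections $x_1,x_2,x_3,w$ have no common zero on $V$. Hence the first four coordinates of this map generate the ideal sheaf $(s^t,w)$, whose inverse image on $X_U$ is $\MO_{X_U}(-E)$ by Lemma \ref{l weak Fano}(1). Let $\varepsilon$ be a local equation of $E$. After dividing the first four coordinates by $\varepsilon$ and the last by $\varepsilon^3$, all five are regular and the first four have no common zero. We thus obtain a projective birational morphism $g\colon X_U\to T$, and $g_*\MO_{X_U}=\MO_T$.

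It is now enough to show that $T$ is not quasi-$F$-split. On the chart $w=1$, it is defined by
\[
f:=y^2+x_1^6+x_2^6+x_3^6+s^{6t}.
\]
Suppose that a monomial $y^{2a}x_1^{6a_1}x_2^{6a_2}x_3^{6a_3}s^{6te}$ has all its exponents less than $p$. Then $a\leq(p-1)/2$, $a_i\leq(p-5)/6$, and $e=0$. Thus
\[
a+a_1+a_2+a_3+e\leq p-3,
\]
and this monomial does not occur in $f^{p-2}$. Therefore $f^{p-2}\in(y^p,x_1^p,x_2^p,x_3^p,s^p)$. By Proposition \ref{p Fedder}, $T$ is not quasi-$F$-split at the closed points of its singular locus.
\end{proof}

\section{Persistence under deformation}

\begin{nota}\label{n rigid}
Set $B:=\P^5\times\P^5\times\P^5$. Let $h_1,h_2,h_3$ be the pullbacks of the hyperplane classes, and set $h:=h_1+h_2+h_3$.
\begin{enumerate}
\item Let $P\to B$ be the split $\P^2$-bundle whose fibre coordinates $y_1,y_2,y_3$ have divisor classes $\eta+h_1,\eta+h_2,\eta+h_3$.
\item Let $P'\to B$ be the split $\P^2$-bundle whose fibre coordinates $u_1,u_2,u_3$ have divisor classes $\zeta-3h_1,\zeta-3h_2,\zeta-3h_3$.
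\item Set $V:=P\times_BP'$, which is a smooth projective toric variety of dimension $19$. Set
\[
\Gamma:=\{u_1y_1^3+u_2y_2^3+u_3y_3^3=0\}\in|\zeta+3\eta|.
\]
\end{enumerate}
The projection $\Gamma\to P$ is a $\P^1$-bundle, so $\Gamma$ is a smooth prime divisor in every characteristic.
\end{nota}

\begin{lem}\label{l rigid}
In the setting of Notation \ref{n rigid}, the following hold:
\begin{enumerate}
\item $-K_V$ is ample and $-K_V-\Gamma$ is nef.
\item The monomials $u_1y_1^3,u_2y_2^3,u_3y_3^3$ form a basis of $H^0(V,\MO_V(\Gamma))$.
\item If $p\not\equiv1\pmod3$, then $b(V,\Gamma)\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $h-h_i$ and $3h_i$ are base point free, so are $\eta+h$ and $\zeta$. Moreover, $(\eta+h)+\zeta$ is ample over $B$. Hence (1) follows from
\[
-K_V\sim6h+(3\eta+h)+(3\zeta-3h)=3(\eta+h)+3\zeta+h,
\qquad
-K_V-\Gamma\sim2\zeta+4h.
\]

A monomial of class $\zeta+3\eta$ is the product of some $u_iy_1^{m_1}y_2^{m_2}y_3^{m_3}$, where $m_1+m_2+m_3=3$, and a monomial on $B$ of class $3h_i-\sum_jm_jh_j$. The latter class is effective only if $m_j=0$ for $j\neq i$. This proves (2).

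Finally, let $\varphi\in H^0(V,\omega_V^{1-p})$ be divisible by $(\sum_iu_iy_i^3)^{p-1}$. Every monomial of $\varphi$ is divisible by $y_1^{3a_1}y_2^{3a_2}y_3^{3a_3}$ for some $a_1,a_2,a_3$ with sum $p-1$. If $3\nmid p-1$, then $3a_i>p-1$ for some $i$. Hence $c_V(\varphi)=0$ by Lemma \ref{l trace}(4), which proves (3).
\end{proof}

\begin{thm}\label{t deform}
Assume that $r\geq2$, $p\leq t_r$, and $p\not\equiv1\pmod3$. Take $(Z_r,D,D_0)$ as in Proposition \ref{p Sylvester} and $(V,\Gamma)$ as in Notation \ref{n rigid}. On $Z':=Z_r\times\P^1$, consider the divisor
\[
D':=Z_r\times\{0\}+D\times\P^1,
\]
ordered so that $Z_r\times\{0\}$ comes first and is followed by the $t_r$ copies of $D_0\times\P^1$. Then $X:=X(Z',D';V,\Gamma)$ is a weak Fano variety of dimension $r+20$, and the following hold:
\begin{enumerate}
\item The geometric generic fibre of any deformation of $X$ is not $F$-split.
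\item The geometric generic fibre of any deformation of $X\times X$ is not quasi-$F$-split.
\end{enumerate}
\end{thm}

\begin{proof}
The divisor $-K_{Z'}-D'$ is linearly equivalent to the pullback of a point of $\P^1$. Hence $X$ is weak Fano by Lemma \ref{l weak Fano} and Lemma \ref{l rigid}(1).

We use the varieties $X_j$, $S_j$, and $C_j$ of Notation \ref{n blowup}. Each $X_j$ is obtained from a smooth projective toric variety by blowups along smooth centres, so $\MO_{X_j}$ has no higher cohomology. By Proposition \ref{p deformation}(1) and Lemma \ref{l product}, the assertion (2) follows from (1).

Set $t:=t_r$ and let $\cX$ be a deformation of $X$. By Proposition \ref{p deformation}(2), there is a sequence
\[
\cX=\cX_N\to\cdots\to\cX_1\to\cX_0,
\]
where $\cX_j$ is a deformation of $X_j$ and $\cX_j\to\cX_{j-1}$ is the blowup along a deformation $\cC_j$ of $C_j$. By Proposition \ref{p deformation}(1)(3), we have
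\[
\cX_0\simeq\cZ\times_k\P^1\times_kV
\]
for some deformation $\cZ$ of $Z_r$. Since $H^2(Z_r,\MO_{Z_r})=0$ and $H^1(Z_r,\MO_{Z_r}(D_0))=0$, the line bundle $\MO_{Z_r}(D_0)$ and its section extend to $\cZ$. Thus $D_0$ extends to a divisor $\cD_0\subset\cZ$ which is smooth over $k[[\tau]]$ with geometrically connected fibres. We now determine the first $t+1$ centres.

\begin{step}\label{s first}
After applying an automorphism of $\cX_0$ over $\cZ$, we may assume that $\cC_1=\cZ\times\{0\}\times\Gamma$.
\end{step}

\begin{proof}[Proof of Step \ref{s first}]
The normal bundle of $C_1=Z_r\times\{0\}\times\Gamma$ in $X_0$ is $\MO_{C_1}\oplus\MO_{C_1}(\Gamma)$. By Lemma \ref{l rigid}(2), its space of sections is the three-dimensional space
\[
k\oplus\Bigl(H^0(V,\MO_V(\Gamma))\Big/k\cdot\sum_iu_iy_i^3\Bigr).
\]
For $a,a_1,a_2\in\tau k[[\tau]]$, consider the embedded deformation
\[
\cZ\times\{a\}\times\{(1+a_1)u_1y_1^3+(1+a_2)u_2y_2^3+u_3y_3^3=0\}\subset\cX_0.
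\]
Suppose that it agrees with $\cC_1$ modulo $\tau^m$. Their difference modulo $\tau^{m+1}$ is a section of the normal bundle, so it can be removed by changing $a,a_1,a_2$ by multiples of $\tau^m$. By induction on $m$, the subscheme $\cC_1$ is of the above form. It remains to translate $\P^1$ and to rescale $u_1$ and $u_2$.
\end{proof}

\begin{step}\label{s rest}
For $2\leq j\leq t+1$, the strict transform of $\cZ\times\P^1\times\Gamma$ in $\cX_{j-1}$ is isomorphic to $\cZ\times\P^1\times\Gamma$, and $\cC_j$ is its subscheme $\cD_0\times\P^1\times\Gamma$.
\end{step}

\begin{proof}[Proof of Step \ref{s rest}]
We argue by induction on $j$. The earlier centres are Cartier divisors on the successive strict transforms, which gives the first assertion. Then both $\cC_j$ and $\cD_0\times\P^1\times\Gamma$ are deformations of $C_j=D_0\times\P^1\times\Gamma$ inside $\cX_{j-1}$. They coincide if $H^0(C_j,\cN_{C_j/X_{j-1}})=0$.

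Consider the exact sequence
\[
0\to\cN_{C_j/S_{j-1}}\to\cN_{C_j/X_{j-1}}\to\cN_{S_{j-1}/X_{j-1}}|_{C_j}\to0.
\]
The first term is the pullback of $\MO_{D_0}(D_0)$, which has no nonzero section by Proposition \ref{p Sylvester}(2). For the last term, we have
\[
\cN_{S_{j-1}/X_{j-1}}\simeq\cN_{S_0/X_0}(-C_1-\cdots-C_{j-1}).
\]
The curves $\{\mathrm{pt}\}\times\P^1\times\{\mathrm{pt}\}$ in $C_j$ cover $C_j$. On such a curve, $C_1$ has degree one, while $\cN_{S_0/X_0}$ and $C_2,\ldots,C_{j-1}$ have degree zero. Hence the last term has degree $-1$ on a covering family of curves, and it has no nonzero section either.
\end{proof}

Let $K$ be an algebraic closure of $k((\tau))$. By Step \ref{s first} and Step \ref{s rest},
\[
(\cX_{t+1})_K\simeq
X\bigl(\cZ_K\times\P^1_K,\ \cZ_K\times\{0\}+t\,((\cD_0)_K\times\P^1_K);\ V_K,\Gamma_K\bigr).
\]
By Lemma \ref{l rigid}(3) applied over $K$, we have $t\cdot b(V_K,\Gamma_K)\geq t\geq p$. Theorem \ref{t criterion}(1), which does not require the first factor to be toric, shows that $(\cX_{t+1})_K$ is not $F$-split. By Lemma \ref{l trace}(3), $\cX_K$ is not $F$-split either. This proves (1).
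\end{proof}

\begin{rem}
In Theorem \ref{t Fsplit}, Theorem \ref{t QFS}, and Theorem \ref{t deform}, the first factor and its divisor are toric, and $(V,\Gamma)$ lifts to a smooth pair over $W(k)$. The blowups of Notation \ref{n blowup} can therefore be performed over $W(k)$. Hence every example in this paper is the closed fibre of a smooth projective $W(k)$-scheme.
\end{rem}

\end{document}
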